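\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Codd}{C_{\mathrm{odd}}}
\newcommand{\Cev}{C_{\mathrm{ev}}}
\newcommand{\Wodd}{W_{\mathrm{odd}}}
\newcommand{\Wev}{W_{\mathrm{ev}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the asymmetry\\ of online Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd online complexity of a bitstring is the minimal size of a program that
predicts each bit in an odd position from the bits before it. Even complexity is
defined in the same way. Bauwens proved that on the prefixes of some sequence, both
grow linearly and are nearly as large as the Kolmogorov complexity, although
exchanging neighbouring bits makes the even complexity bounded. We give a short proof
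from the definitions. It uses his diagonal step, but with one threshold that stays
fixed during a whole round. A pigeonhole argument bounds the length of each round, and
the list of these lengths describes the sequence. No coding theorem and no auxiliary
semimeasure for describing the sequence are needed. We also obtain strings of arbitrarily
large complexity whose odd, even and plain complexities agree up to an additive constant.
\end{abstract}

\section{Introduction}

Two chess players are asked to replay an old game in front of an audience. Each of them
has to remember only his own moves, and he may look at the board to refresh his
memory. One expects that they can share the work, so that together they memorize no
more than a spectator who knows the game by heart. Could there be a game for which
each of them has to memorize almost everything?

\medskip
For Shannon entropy the answer is no, because the chain rule divides the entropy of the
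game exactly between the two players. For Kolmogorov complexity $C$, the answer is also
no if each player moves only once, since $C(x)+C(y|x)$ equals $C(x,y)$ with logarithmic
precision~\cite{ZL}. For long games, the efforts of the players are measured by the
online complexities $\Codd$ and $\Cev$ of Chernov, Shen, Vereshchagin and
Vovk~\cite{CSVV}, and here the answer is yes. Bauwens~\cite{B14} constructed a sequence
on which both are close to~$C$ (Theorem~\ref{th:double} below), and a sequence on which
their sum exceeds $C$ by about a fifth of the length (Theorem~\ref{th:linear}).

In these examples the excess disappears when the two moves in each pair are exchanged.
This is relevant to causality in time series: if two signals are sampled simultaneously,
the hypothesis that the first answers the second may have a much shorter description
than the opposite hypothesis.

\medskip
We give simpler proofs of both theorems, with their full statements. From~\cite{B14} we
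take the diagonal step. It extends a string by $11$, $01$ or $00$, according to whether
the odd predictors, the even predictors, or neither put much weight on zeros.
We also take the observation that the second bit of such a pair lets one recover the first.

The analysis is different. For Theorem~\ref{th:double}, the proof in~\cite{B14} maintains
two thresholds and rescales one or both after every pair. From fractional powers of
their product it builds a function on the tree of all approximations to the sequence,
and verifies that this is a lower semicomputable semimeasure. Coding theorems then give
a bound on $\Codd+\Cev$, from which the separate bounds are deduced.
We use a single threshold, and divide it by $2^k$ only when $00$ is appended. Call the
part of the sequence up to the next $00$ a \emph{round}. A round adds about $k$ bits to
each online complexity. By the pigeonhole principle it has at most $2^{k+1}$ pairs, so it
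adds at most $k+1$ bits to the description of the sequence. Taking $k$ large proves the
theorem. For Theorem~\ref{th:linear} we keep the thresholds of~\cite{B14} and replace
the semimeasure by a binomial coefficient.

\medskip
The phenomenon goes back to Muchnik~\cite{Muchnik}, who found a nonrandom sequence on which
no lower semicomputable strategy wins by betting only on odd or only on even positions.
Barmpalias and Liu~\cite{BL} extended this to other restrictions on bets.
A first linear gap for online complexity appeared in~\cite{B09}. Bauwens and
Marchenko~\cite{BM} showed that additivity is restored for space-bounded complexity.
Our count of eliminated predictors is of the kind familiar from the halving algorithm in
online learning~\cite{Littlestone}.

\medskip
Section~\ref{sec:defs} states the results. Section~\ref{sec:weights} reduces them to
statements about weights of programs, which are proved in Section~\ref{sec:proofs}.
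The appendix treats more than two players.

\section{Definitions and results}\label{sec:defs}

Fix a partial computable function $U$ that is universal: for each partial computable $V$
there is a string $v$ with $U(vp,z)=V(p,z)$ for all strings $p,z$. The Kolmogorov
complexity $C(x)$ is the least length of a program $p$ that outputs $x$ when $z$ is empty;
see~\cite{SUV} for background. A program $p$ \emph{predicts the odd bits} of $x$ if
\[
  U(p,x_1\dots x_{i-1})=x_i\qquad\text{for all odd } i\le |x|,
\]
and $\Codd(x)$ is the least length of such a program. Using even $i$ we obtain $\Cev(x)$.
Another optimal machine changes these three quantities by $O(1)$, which affects none of
the theorems.

The online complexities do not decrease when $x$ is extended. They are at most
$C(x)+O(1)\le|x|+O(1)$, because a program that knows $x$ can look up the requested bit.
We write $\omega_{1\dots n}$ for $\omega_1\dots\omega_n$. Logarithms are binary, and
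$O(\log n)$ stands for $O(\log(n+2))$.

\begin{theorem}[{\cite[Theorem 1]{B14}}]\label{th:double}
For each $\varepsilon>0$ there are $\delta>0$ and a sequence $\omega$ such that
\[
  \min\{\Codd(\omega_{1\dots n}),\,\Cev(\omega_{1\dots n})\}
  \ge (1-\varepsilon)\,C(\omega_{1\dots n})+\delta n
\]
for all large $n$, and such that for all even $n$,
\begin{align}
  \Codd(\omega_2\omega_1\dots\omega_n\omega_{n-1}) &= C(\omega_{1\dots n})+O(\log n),
     \label{eq:swap1}\\
  \Cev(\omega_2\omega_1\dots\omega_n\omega_{n-1}) &\le O(1). \label{eq:swap2}
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{B14}}]\label{th:linear}
Some sequence $\omega$ satisfies \eqref{eq:swap1} and \eqref{eq:swap2} for all even $n$,
and for all~$n$,
\[
  (\Codd+\Cev)(\omega_{1\dots n})
  \ge C(\omega_{1\dots n})+\tfrac n2\log\tfrac43-O(\log n).
\]
\end{theorem}

The same paper proves an upper bound on this gap, and obtains a larger constant when
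\eqref{eq:swap1} and~\eqref{eq:swap2} are weakened. We do not revisit these two results.

The easiest case of our argument shows that the inequality $\Codd+\Cev\le 2C+O(1)$ is tight
up to an additive constant. We have not found this statement in the literature.

\begin{theorem}\label{th:exact}
For each $k$ there is a string $x$ for which $C(x)$, $\Codd(x)$ and $\Cev(x)$ all equal
$k+O(1)$, where the constant does not depend on~$k$.
\end{theorem}

\section{Online weights}\label{sec:weights}

Give a program of length $j$ the weight $2^{-j}/((j+1)(j+2))$. The weights of all programs
add up to~$1$. Let $\Wodd(x)$ and $\Wev(x)$ be the total weights of the programs that predict
the odd and the even bits of~$x$, respectively. Neither increases when $x$ is extended.
If one of them exceeds a given rational number, we can confirm this in finite time by
running all programs in parallel. A shortest predictor has length at most $|x|+O(1)$, and
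its weight is one term of the sum. Hence
\begin{equation}\label{eq:easy}
  \Codd(x)\ge-\log\Wodd(x)-O(\log|x|),\qquad
  \Cev(x)\ge-\log\Wev(x)-O(\log|x|).
\end{equation}
(These weights are explicit examples of the online semimeasures of~\cite{CSVV},
and~\eqref{eq:easy} corresponds to the easy direction of the coding theorem there.)

Call a sequence $\omega$ \emph{recoverable} if there is a partial computable $F$ with
$F(\omega_{1\dots 2i},\omega_{2i+2})=\omega_{2i+1}$ for all $i\ge 0$.
Every recoverable sequence satisfies \eqref{eq:swap1} and~\eqref{eq:swap2}.
Indeed, let $x$ be a prefix of even length $n$ and let $z$ be $x$ with the bits of each pair
exchanged. A fixed program predicts the even bits of $z$ by applying~$F$, which
is~\eqref{eq:swap2}. With this program, a predictor for the odd bits of $z$ and the
number $n$, we can compute $z$ and hence~$x$. So $C(x)\le\Codd(z)+O(\log n)$. Conversely,
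$\Codd(z)\le C(z)+O(1)\le C(x)+O(1)$, and~\eqref{eq:swap1} follows.

Moreover, $F$ rebuilds $x$ pair by pair from its even bits, so
\begin{equation}\label{eq:even}
  C(x)\le C(x_2x_4\dots x_n)+O(1).
\end{equation}

In the next two propositions, $x$ is any prefix of $\omega$ of even length, and $m$ is the
number of zeros among the even bits of~$x$.

\begin{proposition}\label{prop:double}
For each integer $k\ge1$ there is a recoverable $\omega$ such that
$\omega_2\omega_4\omega_6\dots$ does not contain $2^{k+1}$ consecutive ones, and
\[
  \Wodd(x)\le 2^{-km},\qquad \Wev(x)\le 2^{-km}.
\]
\end{proposition}

\begin{proposition}\label{prop:linear}
There is a recoverable $\omega$ such that $\Wodd(x)\,\Wev(x)\le 2^{-|x|/2-m}$.
\end{proposition}

It suffices to prove the lower bounds of Theorems~\ref{th:double} and~\ref{th:linear} for
even~$n$, because one more bit changes $C$ by $O(1)$ and does not decrease $\Codd$ or~$\Cev$.

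\begin{proof}[Proof that Proposition~\ref{prop:double} implies Theorem~\ref{th:double}]
We may assume $\varepsilon<1$. Choose $k$ so large that $(1-\varepsilon)(k+1)\le k-1$, and let
$x=\omega_{1\dots n}$. The even bits of $x$ form a string
\[
  1^{j_0}\,0\,1^{j_1}\,0\cdots0\,1^{j_m}\qquad\text{with all } j_i<2^{k+1}.
\]
Thus $n/2\le(m+1)2^{k+1}$. Write each $j_i$ with exactly $k+1$ bits. Then~\eqref{eq:even} gives
\[
  C(x)\le(k+1)m+O(1),
\]
while by~\eqref{eq:easy} both online complexities are at least $km-O(\log n)$. So each of them
exceeds $(1-\varepsilon)C(x)$ by at least $m-O(\log n)\ge 2^{-k-2}n-O(\log n)$.
Take $\delta=2^{-k-3}$.
\end{proof}

\begin{proof}[Proof that Proposition~\ref{prop:linear} implies Theorem~\ref{th:linear}]
Let $x=\omega_{1\dots n}$ and $\ell=n/2$. The even bits of $x$ are specified by $\ell$, $m$ and
an index among $\binom{\ell}{m}$ strings. The binomial theorem gives
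$\binom{\ell}{m}2^{-m}\le(3/2)^\ell$. By~\eqref{eq:even} and~\eqref{eq:easy},
\[
  C(x)\le m+\ell\log\tfrac32+O(\log n),\qquad
  (\Codd+\Cev)(x)\ge m+\ell-O(\log n).
\]
The difference is at least $\ell\log\frac43-O(\log n)$.
\end{proof}

\section{Proofs of lower bounds}\label{sec:proofs}

The idea is easiest to see in Theorem~\ref{th:exact}, where one round suffices and the
programs are defeated one at a time. This proof is not needed for the propositions.

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Start with the empty string~$x$. Search for a program of length less than $k$ that predicts
the odd bits of $x00$ or the even bits of~$x00$. When one is found, append $11$ to $x$ in the
first case and $01$ in the second, and search again.

The program that was found now makes a mistake, and so it is never found again for the
same parity. Hence the number $j$ of successful searches is less than $2^{k+1}$. The next
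search runs forever, which means that the final $x$ satisfies $\Codd(x00)\ge k$ and
$\Cev(x00)\ge k$. From $j$, written with exactly $k+1$ bits, we obtain $k$ and can repeat the
$j$ searches. Thus $C(x00)\le k+O(1)$. Since the online complexities are at most $C+O(1)$,
the string $x00$ is as required.
\end{proof}

This string may have length exponential in~$k$. To obtain linear complexity we play
infinitely many rounds of bounded length, and defeat a set of programs of substantial
weight in each step.

\paragraph{The diagonal step.}
Let $s(x)$ and $t(x)$ be computable rational thresholds. We build $\omega$ from the empty
string, two bits at a time. Given the current prefix $x$, run a fixed algorithm that tries
in parallel to confirm
\[
  \Wodd(x00)>s(x)\qquad\text{and}\qquad\Wev(x00)>t(x),
\]
and stops at its first success. Extend $x$ as follows.
\begin{center}
\begin{tabular}{lcl}
outcome & append & consequence\\ \hline
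it confirms the first inequality  & $11$ & $\Wodd(x11)<\Wodd(x)-s(x)$\\
it confirms the second inequality & $01$ & $\Wev(x01)<\Wev(x)-t(x)$\\
it never stops & $00$ & $\Wodd(x00)\le s(x)$ and $\Wev(x00)\le t(x)$
\end{tabular}
\end{center}
In the first row, the programs counted in $\Wodd(x00)$ are also counted in $\Wodd(x)$. They
answer $0$ on input~$x$, so they are not counted in $\Wodd(x11)$. The second row is the same
with input~$x0$. In the third row both inequalities are false, since a true one would
eventually be confirmed.

The resulting sequence is recoverable. If the second bit of a pair is $0$, then so is the first.
If it is $1$, then the algorithm stops on~$x$, and by running it we learn the first bit.

\begin{proof}[Proof of Proposition~\ref{prop:double}]
Let $s(x)=t(x)=2^{-k(m+1)}$, where $m$ counts the pairs $00$ in~$x$, that is, the zeros among
its even bits. By the third row, both weights are at most $2^{-km}$ from the $m$-th pair $00$
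onwards. For $m=0$ this holds from the start.

Until the next $00$, every pair decreases $\Wodd+\Wev$ by more than $2^{-k(m+1)}$, by the first
two rows. This sum starts at no more than $2\cdot2^{-km}$ and cannot become negative.
So there are fewer than $2^{k+1}$ such pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
If $x$ consists of $m$ pairs $00$, $a$ pairs $11$ and $b$ pairs $01$, let $s(x)=2^{-m-a-1}$ and
$t(x)=2^{-m-b-1}$. By induction,
\[
  \Wodd(x)\le 2s(x)=2^{-m-a},\qquad \Wev(x)\le 2t(x)=2^{-m-b}.
\]
Indeed, both bounds are $1$ at the start, and the table shows that $11$ halves the first bound,
$01$ halves the second, and $00$ halves both. Multiply them and use $m+a+b=|x|/2$.
\end{proof}

\appendix
\section{Online prediction of each $r$-th bit}

Theorem~\ref{th:double} is extended in~\cite{B14} to $r\ge2$ players, and our argument covers this
case too. For $1\le i\le r$, define $C_i$ and $W_i$ using the programs that predict the bits in
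positions congruent to $i$ modulo~$r$. Let $\tilde\omega$ be obtained from $\omega$ by cutting it
into blocks of $r$ bits and moving the last bit of each block to the front of that block.

\begin{theorem}[\cite{B14}]
For each $r\ge2$ and $\varepsilon>0$ there are $\delta>0$ and $\omega$ such that
$C_i(\omega_{1\dots n})\ge(1-\varepsilon)C(\omega_{1\dots n})+\delta n$ for all $i$ and all
large~$n$. In addition, for all $n$ we have
$C_1(\tilde\omega_{1\dots n})=C(\omega_{1\dots n})+O(\log n)$, and
$C_i(\tilde\omega_{1\dots n})\le O(1)$ for $i\ge2$.
\end{theorem}

\begin{proof}
Assume $\varepsilon<1$. Let $c=\lceil\log r\rceil$ and choose $k$ with
$(1-\varepsilon)(k+c)\le k-1$. If the current prefix $x$ has $m$ zero blocks, try in parallel for
all $i$ to confirm $W_i(x0^r)>2^{-k(m+1)}$. If this succeeds first for~$i$, append the block
that has ones exactly at the positions in $\{i,r\}$. If it never succeeds, append~$0^r$.

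After the $m$-th zero block every $W_i$ is at most $2^{-km}$. Each nonzero block before the next
zero block decreases $\sum_iW_i$ by more than $2^{-k(m+1)}$, so there are fewer than $r2^k$
of them. A block can be computed from its last bit and the earlier blocks. Hence a prefix $x$
that consists of whole blocks, $m$ of them zero, is described by $m+1$ numbers of $k+c$ bits.
With $n=|x|$ we obtain
\[
  C(x)\le(k+c)m+O(1),\qquad C_i(x)\ge km-O(\log n),\qquad n\le(m+1)r^22^k.
\]
An incomplete last block costs only $O(1)$, so the lower bound holds with $\delta=r^{-2}2^{-k-1}$.

In $\tilde\omega$, the first bit of a block and the earlier blocks let a fixed program compute
the rest of the block. This bounds $C_i$ for $i\ge2$. The estimate for $C_1$ follows as
for~\eqref{eq:swap1}, because $\tilde\omega_{1\dots n}$ and $\omega_{1\dots n}$ can be computed from
each other with $O(1)$ extra bits.
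\end{proof}

\end{document}
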